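\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\X}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Ker}{\operatorname{Ker}}
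\newcommand{\diag}{\operatorname{diag}}

\title{Proper actions of semisimple Lie groups\\
on pseudo-Riemannian hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every signature, which connected semisimple Lie groups
without compact factors act properly on the pseudo-Riemannian hyperbolic
space $\X^{p,q}$ over $\R$, $\C$ or $\bbH$. This solves a problem of
Kannaka and Tojo, who treated $p=q+1$, for all non-Riemannian
irreducible symmetric spaces of rank one. We also list the
representations through which the groups act. As applications, we prove:
(i) no lattice of $F_{4(-20)}$ acts properly discontinuously on any of
these spaces, (ii) a lattice of $Sp(n,1)$, $n\geq2$, virtually acts
properly discontinuously on $\X^{p,q}_\R$ if and only if $4$ divides
$q+1$ and $p\geq n(q+1)$, and (iii) if $r=p/(q+1)\geq2$, the largest $n$
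for which $Spin_0(n,1)$ acts properly on $\X^{p,q}_\R$ has the order of
magnitude $r\log p/\log r$.
\end{abstract}

\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

If the isotropy group of a homogeneous space $G/H$ is non-compact, a
discrete subgroup of $G$ need not act properly discontinuously. The basic
source of discontinuous groups is then a connected subgroup $L$ acting
properly, since every torsion free lattice $\Gamma$ of $L$ yields a
Clifford-Klein form $\Gamma\backslash G/H$. This paper concerns the
following problem, posed by Kannaka and Tojo \cite[Problem 1.3]{KT} as the
continuous analogue of Kobayashi's question \cite{K01} of which groups
occur as discontinuous groups for $G/H$.

\medskip\noindent
{\bf Problem A.} Which connected semisimple Lie groups without compact
factors admit a proper action on a given reductive homogeneous space
$G/H$?
\medskip

Our main example is the space form $\X^{p,q}_\R$ of signature $(p,q)$ and
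sectional curvature $-1$. Kulkarni \cite{Ku} used the proper actions of
$U(n,1)$ and $Sp(n,1)$ in signatures $(2n,1)$ and $(4n,3)$ to obtain
compact forms, and $Spin(8,1)$ does the same in signature $(8,7)$
\cite{KY}. Okuda \cite{O} determined all the irreducible semisimple
symmetric spaces on which $SL(2,\R)$ acts properly, and Tojo \cite{T}
studied proper cocompact actions. For indefinite space forms, Problem A
is trivial if $p\leq q$, by the Calabi-Markus phenomenon
\cite{CM,K89}. It has been solved in the first non-trivial case:

\begin{thm}[{\cite[Theorem 1.1]{KT}}]\label{thm:KT}
The groups in Problem A for $\X^{N,N-1}_\R$ are, among linear groups, the
groups $Spin_0(n,1)$ with $2\leq n\leq\rho(N)$. Here $\rho$ is the
Hurwitz-Radon number.
\end{thm}

We solve it for all $(p,q)$. For $n\geq2$ and $k\geq0$ put
\begin{equation}\label{eq:ab}
b_k=\binom{n+k-1}{k},\qquad a_k=b_k+b_{k-2}+b_{k-4}+\cdots,
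\end{equation}
where terms of negative index are zero. Let $\delta(n)$ be the least $N$
with $\rho(N)\geq n$.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
A non-trivial connected linear semisimple Lie group $L$ without compact
factors admits a proper action on $\X^{p,q}_\R$ if and only if $L$ occurs
below and $(p,q+1)$ is a sum, with repetitions allowed, of $(1,0)$ and of
the vectors listed next to $L$. Here $n\geq2$ and $k\geq1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c}
SO_0(n,1)&(b_k,b_{k-1})\\
Spin_0(n,1)&(b_k,b_{k-1}),\quad(\delta(n),\delta(n))\\
SU(n,1)/\mu_m\quad(m\mid n+1)&(2a_k,2a_{k-1})\quad(m\mid k)\\
Sp(n,1)&(4n,4)
\end{array}
\]
\end{thm}

The vectors $(b_k,b_{k-1})$ come from spherical harmonics. The
exceptional group $F_{4(-20)}$ is the only simple group of real rank one
that is missing, up to local isomorphism. Superrigidity turns this into a
statement on discrete groups:

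\begin{thm}[see Theorem~\ref{thm:lattice}]\label{thm:intro:lattice}
No lattice of $F_{4(-20)}$ acts properly discontinuously on
$\X^{p,q}_\R$, whatever the signature. A lattice of $Sp(n,1)$, $n\geq2$,
has a subgroup of finite index acting properly discontinuously on
$\X^{p,q}_\R$ if and only if $4\mid q+1$ and $p\geq n(q+1)$.
\end{thm}

We also find how large the groups can be. Let $n(p,q)$ be the largest $n$
for which $Spin_0(n,1)$ acts properly on $\X^{p,q}_\R$.

\begin{thm}[see Section~\ref{subsec:size}]\label{thm:size}
If $r=p/(q+1)\geq2$, then
\[
\frac1{64}\cdot\frac{r\log p}{\log r}\ \leq\ n(p,q)\ \leq\
2\cdot\frac{r\log p}{\log r}.
\]
\end{thm}

Uniform lattices then give discontinuous groups of cohomological
dimension $n(p,q)$. Sums of standard and spin representations only reach
the order $\max(r,\log p)$. For instance, if $r$ is about $\log p$,
they give $\log p$, whereas Theorem~\ref{thm:size} gives
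$(\log p)^2/\log\log p$.

The starting point of the proof is Kobayashi's criterion \cite{K89}.
Kobayashi and Yoshino \cite[Section 4]{KY} applied it to spin groups
through the observation that hyperbolic elements are invertible on
Clifford modules. Invertibility also governs Theorem~\ref{thm:KT}. For
$p>q+1$ a hyperbolic element always has a kernel, and properness means
that the invariant form is positive definite on this kernel. We classify
the representations with that property. A related question, on the action
of the longest Weyl element on zero weight spaces, was answered by
Le Floch and Smilga \cite{LS}; we do not use their result.

We do not treat general symmetric spaces of higher rank. Also, for
lattices of $SO(n,1)$ and $SU(n,1)$, which need not be superrigid, our
conditions are only shown to be sufficient.

The paper is organized as follows. Section~\ref{sec:ex} states the
classification over $\R$, $\C$ and $\bbH$ and works out examples.
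Section~\ref{sec:methods} translates properness into linear algebra.
Section~\ref{sec:pos} classifies the relevant irreducible
representations, and Section~\ref{sec:proofs} proves the theorems.

\section{Examples}\label{sec:ex}

\subsection{Notation and definition}

Let $\F=\R$, $\C$ or $\bbH$, let $p\geq1$ and $q\geq0$, and put
\[
N=q+1.
\]
We write $\F^{p,N}$ for the right $\F$-vector space with a Hermitian form
having $p$ positive and $N$ negative squares. The space of its negative
lines is
\[
\X^{p,q}_\F=G/H,\qquad G=U(p,N;\F),\quad H=U(p,q;\F)\times U(1;\F).
\]
By an \emph{action} of a group on $\X^{p,q}_\F$ we always mean one given
by a continuous homomorphism into $G$.

Such a homomorphism from a connected semisimple Lie group $L$ factors
through the largest linear quotient of $L$, which has finite center.
Thus $L$ admits a proper action if and only if its center is finite and
that quotient admits one. We therefore assume that $L$ is linear.

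The groups $SO_0(n,1)$ and $Spin_0(n,1)$ are connected, and $\mu_m$ is the
group of $m$-th roots of unity, viewed as scalar matrices. We define
$\delta_\F(n)$ by the rule $\delta_\F(n+8)=16\,\delta_\F(n)$ and the table
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\delta_\R(n)&1&2&4&4&8&8&8&8\\
\delta_\C(n)&1&1&2&2&4&4&8&8\\
\delta_\bbH(n)&1&1&1&1&2&4&8&8
\end{array}
\]
so that $\delta_\R=\delta$.

\subsection{Groups admitting proper actions}\label{subsec:main}

\begin{thm}[see Section~\ref{subsec:pfmain}]\label{thm:main}
A non-trivial connected linear semisimple Lie group $L$ without compact
factors admits a proper action on $\X^{p,q}_\F$ if and only if $L$ occurs
in Table~\ref{subsec:main} and $(p,N)$ lies in the additive monoid
generated by $(1,0)$ and the vectors in its row. Here $n\geq2$ and
$k\geq1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&L&\text{generators}\\ \hline
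1&SO_0(n,1)&(b_k,b_{k-1})\\
2&Spin_0(n,1)&(b_k,b_{k-1}),\quad(\delta_\F(n),\delta_\F(n))\\
3&SU(n,1)/\mu_m\quad(m\mid n+1)&u_\F\,(a_k,a_{k-1})\quad(m\mid k)\\
4&Sp(n,1)&v_\F\,(n,1)
\end{array}
\]
\centerline{\bf Table \thesubsection}
\smallskip\noindent
The constants are $(u_\R,u_\C,u_\bbH)=(2,1,1)$ and
$(v_\R,v_\C,v_\bbH)=(4,2,1)$.
\end{thm}

The only generator with equal coordinates is
$(\delta_\F(n),\delta_\F(n))$. So for $p=N$ we recover
Theorem~\ref{thm:KT} and its complex and quaternionic versions, which are
also due to \cite{KT}.

\subsection{Spin groups}\label{subsec:spin}

We call $x-y$ the \emph{excess} of a vector $(x,y)$. For $Spin_0(n,1)$,
multiples of $\delta_\F(n)$ can be added to $N$ at no cost in excess.
Hence the least admissible value of $p-N$ is at most
$(n-1)(\delta_\F(n)-1)$, whatever $N$ is.

\begin{ex}
For $\F=\R$ and $n\leq8$, the least $p-N$ for which $Spin_0(n,1)$ acts
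properly depends only on $N$ modulo $8$:
\[
\begin{array}{c|cccccccc}
N\bmod 8&0&1&2&3&4&5&6&7\\ \hline
n=2&0&1&0&1&0&1&0&1\\
n=3&0&2&4&3&0&2&4&3\\
n=4&0&3&6&9&0&3&6&9\\
n=5&0&4&8&12&16&10&14&18\\
n=6&0&5&10&15&20&25&15&20\\
n=7&0&6&12&18&24&30&36&21\\
n=8&0&7&14&21&28&35&42&49
\end{array}
\]
\centerline{\bf Table \thesubsection}
\smallskip\noindent
The first row agrees with \cite{O}. The entries $3$, $10$, $15$ and $21$
at $N=n=3,5,6,7$ come from harmonic polynomials of degree two.
\end{ex}

\subsection{Unitary groups}

For $SU(n,1)$ the least excess is unbounded, but it grows more slowly
than $N$.

\begin{prop}
Fix $n\geq2$. The group $SU(n,1)$ acts properly on $\X^{p,q}_\R$ for some
$p$ if and only if $q$ is odd. In that case the least $p$ satisfies
\[
c\,N^{1-1/n}\leq p-N\leq C\,N^{1-1/n},
\]
with positive constants depending only on $n$.
\end{prop}

\begin{proof}
The first assertion follows from row 3 of Table~\ref{subsec:main}, as
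$a_0=1$. By \eqref{eq:ab}, $a_{k-1}$ has the order $k^n$, and
$z_k=a_k-a_{k-1}$ has the order $k^{n-1}$. The lower bound follows
because $t\mapsto t^{1-1/n}$ is subadditive. For the upper bound, choose
$k$ with $a_{k-1}\leq N/2<a_k$. Use the $k$-th generator once and the first
generator $N/2-a_{k-1}<z_k$ times. The total excess is at most $2nz_k$.
\end{proof}

\subsection{Other symmetric spaces}

By Berger's classification \cite{B}, the remaining non-Riemannian
irreducible symmetric spaces of rank one are locally isomorphic to
\begin{gather*}
SL(m+1,\R)/GL(m,\R),\qquad Sp(m+1,\R)/Sp(m,\R)\times Sp(1,\R),\\
F_{4(4)}/Spin(5,4),\qquad F_{4(-20)}/Spin(8,1).
\end{gather*}
In each of them $G$ and $H$ have the same real rank, so no non-compact
group acts properly \cite{K89}. Thus Theorem~\ref{thm:main} answers
Problem A for all non-Riemannian irreducible symmetric spaces of rank one
with $G$ linear.

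\begin{rem}
If $p\geq N$ and $\min(p_1,N_1)+\min(p_2,N_2)=N-1$, where $p=p_1+p_2$ and
$N=N_1+N_2$, then the same answer holds for the Grassmannian
\[
U(p,N;\F)/U(p_1,N_1;\F)\times U(p_2,N_2;\F).
\]
Indeed, the set $W\cdot\fa_H$ in Fact~\ref{fact:K} is the same as for
$\X^{p,q}_\F$.
\end{rem}

\section{Methods}\label{sec:methods}

\subsection{Criterion of properness}

\begin{fact}[{\cite[Theorem 4.1]{K89}}]\label{fact:K}
Let $L$ and $H$ be reductive subgroups of a linear reductive Lie group
$G$. Let $\fa$ be a maximal split abelian subspace for $G$, with Weyl
group $W$. Conjugate maximal split abelian subspaces for $L$ and $H$ to
subspaces $\fa_L$ and $\fa_H$ of $\fa$. Then $L$ acts properly on $G/H$ if
and only if $\fa_L\cap W\cdot\fa_H=\{0\}$.
\end{fact}

\begin{la}\label{la:crit}
Let $L$ be a non-trivial connected linear semisimple Lie group without
compact factors, with Cartan decomposition $\fl=\fk+\p$. For a
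homomorphism $\varphi:L\to U(p,N;\F)$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $L$ acts properly on $\X^{p,q}_\F$.
\item[\rm (ii)] No subgroup $\exp(\R Y)$ with $0\neq Y\in\p$ fixes a point.
\item[\rm (iii)] For every $0\neq Y\in\p$, the Hermitian form is positive
definite on $\Ker d\varphi(Y)$.
\end{enumerate}
If they hold, then $\fl$ is simple of real rank one.
\end{la}

\begin{proof}
By the theorem of Karpelevich and Mostow \cite{Mo}, there is an
orthogonal decomposition $\F^{p,N}=V_+\oplus V_-$ into a positive and a
negative subspace such that $\fk$ preserves $V_\pm$ and
\begin{equation}\label{eq:B}
d\varphi(Y)=\begin{pmatrix}0&B(Y)\\B(Y)^*&0\end{pmatrix},\qquad
B(Y):V_-\to V_+,
\end{equation}
for $Y\in\p$. Then $\Ker d\varphi(Y)=\Ker B(Y)^*\oplus\Ker B(Y)$. So (iii)
says that $B(Y)$ is injective for all $Y\neq0$.

Clearly (i) implies (ii). A non-zero vector of $\Ker B(Y)$ spans a negative
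line fixed by $\exp(\R Y)$, so (ii) implies (iii).

Assume (iii). Then $p\geq N$ and $d\varphi$ is injective on $\p$. Hence
$\varphi$ has finite kernel, and its image is a closed reductive subgroup.
We take for $\fa\simeq\R^N$ the matrices \eqref{eq:B} with $B$ real and
diagonal. Then $\fa_H$ is a coordinate hyperplane, and $W\cdot\fa_H$ is the
union of all coordinate hyperplanes. When $d\varphi(Y)$ is conjugated into
$\fa$, its coordinates are the singular values of $B(Y)$ up to sign. They
are all non-zero for $Y\neq0$, so Fact~\ref{fact:K} gives (i).

Finally, $\fa_L$ meets the hyperplane $\fa_H$ only in $0$, so
$\dim\fa_L=1$. As $L$ has no compact factors, $\fl$ is simple.
\end{proof}

\subsection{Positive modules}

From now on $\fl$ is simple of real rank one, that is, one of
\[
\so(n,1),\quad\su(n,1),\quad\spp(n,1)\quad(n\geq2),\qquad\ff_{4(-20)}.
\]
Fix $0\neq Y\in\p$. All modules are finite dimensional. For an
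$\fl$-module $V$ over $\F$, we write $V_0$ for the kernel of $Y$ on $V$.

\begin{dfn}
A \emph{positive module} is an $\fl$-module $V$ with an invariant
non-degenerate Hermitian form that is positive definite on $V_0$. We allow
$V_0=0$.
\end{dfn}

Any two choices of $\p$ and $Y$ differ by an inner automorphism and a
scalar, so the notion does not depend on them. By Lemma~\ref{la:crit},
proper actions on $\X^{p,q}_\F$ are the same thing as positive modules of
signature $(p,N)$ that integrate to $L$.

The operator $Y$ is diagonalizable with real eigenvalues, and an invariant
form pairs the eigenvalue $t$ only with $-t$. Therefore
\begin{equation}\label{eq:split}
\text{a non-degenerate invariant form is split on $V_0^\perp$.}
\end{equation}
In particular, a positive module has signature
\begin{equation}\label{eq:sig}
\Bigl(\tfrac12(\dim_\F V+\dim_\F V_0),\ \tfrac12(\dim_\F V-\dim_\F V_0)\Bigr).
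\end{equation}

\begin{la}\label{la:basic}
Let $V$ be a positive module.
\begin{enumerate}
\item[\rm 1)] $V$ stays positive under extension or restriction of scalars,
and under restriction to a simple subalgebra $\fl'$ of real rank one.
\item[\rm 2)] Every irreducible submodule $U$ with $U_0\neq0$ is positive.
\item[\rm 3)] $V$ is an orthogonal sum $U^1\oplus\dots\oplus U^s\oplus V'$ of
positive modules, where each $U^i$ is irreducible with $U^i_0\neq0$, and
$V'_0=0$.
\end{enumerate}
\end{la}

\begin{proof}
1) The first assertion is clear. For the second, a Cartan decomposition of
$\fl'$ extends to one of $\fl$ \cite{Mo}, so we may take $Y\in\fl'$.

2) The radical of the form on $U$ is a submodule. It is not all of $U$,
since the form is positive on $U_0$. Hence it is zero.

3) If $V_0\neq0$, complete reducibility provides a submodule $U$ as in (2).
Then $V=U\oplus U^\perp$, and we continue with $U^\perp$.
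\end{proof}

\subsection{Clifford modules}

We now describe the summand $V'$. For spin groups this is the situation
of \cite{KY} and \cite{KT}; we include the short argument.

\begin{fact}[\cite{H,R,A,ALP}]\label{fact:HR}
For positive integers $n$ and $m$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\delta_\F(n)$ divides $m$.
\item[\rm (ii)] There is an $\R$-linear map $B:\R^n\to M(m,\F)$ with
$B(x)^*B(x)=\|x\|^2I_m$.
\item[\rm (iii)] There is an $\R$-linear map $B:\R^n\to M(m,\F)$ with $B(x)$
invertible for all $x\neq0$.
\end{enumerate}
\end{fact}

\begin{la}\label{la:cliff}
\begin{enumerate}
\item[\rm 1)] If $V\neq0$ is a representation of the group $SO_0(n,1)$, or a
module of $\su(n,1)$, $\spp(n,1)$ or $\ff_{4(-20)}$, where $n\geq2$, then
$V_0\neq0$.
\item[\rm 2)] The Lie algebra $\so(n,1)$ has a positive module over $\F$ with
$V_0=0$ and of signature $(m,m)$ if and only if $\delta_\F(n)\mid m$.
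\end{enumerate}
\end{la}

\begin{proof}
1) The irreducible representations of $SO_0(2,1)$ have odd dimension, and
hence have the weight zero. This settles $SO_0(n,1)$. The other three
algebras contain $\su(2,1)\supset\so(2,1)$. A complex module of $\su(2,1)$
integrates to $SL(3,\C)$, and thus to its subgroup $SO_0(2,1)$.

2) Given such a module, the maps $B(Y)$ of \eqref{eq:B} satisfy
Fact~\ref{fact:HR}(iii), because $\dim\p=n$. Conversely, take $B$ as in
Fact~\ref{fact:HR}(ii) and put
\[
\gamma(x)=\begin{pmatrix}0&B(x)\\B(x)^*&0\end{pmatrix}
\in\mathfrak{u}(m,m;\F).
\]
Then $\gamma(x)^2=\|x\|^2$. By this Clifford relation, the map
$\frac12\gamma$ on $\p\simeq\R^n$ extends to a representation of
$\so(n,1)$. Since $\gamma(x)$ is invertible for $x\neq0$, we have $V_0=0$.
\end{proof}

\section{Classification of positive modules}\label{sec:pos}

\subsection{Statement of the result}\label{subsec:list}

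Let $S^k$ be the $k$-th symmetric power of $\C^{n+1}$, and let $\cH^k$ be
the $\so(n+1,\C)$-module of harmonic polynomials of degree $k$. We write
$\Lambda^3_0$ for the primitive part of $\Lambda^3\C^6$, a module of
$\spp(3,\C)$ of dimension $14$.

\begin{thm}\label{thm:list}
The non-trivial irreducible complex $\fl$-modules $U$ with $U_0\neq0$ that
carry the structure of a positive module are exactly the following. Here
$n\geq2$ and $k\geq1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\fl&U&\text{signature}&\text{type}\\ \hline
\so(n,1)&\cH^k&(b_k,b_{k-1})&\text{real}\\
\su(n,1)&S^k,\ \overline{S^k}&(a_k,a_{k-1})&\text{complex}\\
\spp(n,1)&\C^{2n+2}&(2n,2)&\text{quaternionic}\\
\spp(2,1)&\Lambda^3_0&(10,4)&\text{quaternionic}\\
\ff_{4(-20)}&\text{none}&&
\end{array}
\]
\centerline{\bf Table \thesubsection}
\end{thm}

The types are immediate. The module $\cH^k$ is defined over $\R$, and
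$\overline{S^k}$ is the dual of $S^k$, which differs from $S^k$ for
$n\geq2$. The quaternionic structure of $\C^{2n+2}=\bbH^{n,1}$ induces one
on $\Lambda^3_0$. We prove the rest of the theorem in the next four
subsections. The branching rules we use are in \cite[Section 8.1]{GW}.

\subsection{The case $\su(n,1)$}\label{subsec:su}

Extend $U$ to a rational representation of $GL(n+1,\C)$ with highest weight
$\lambda_1\geq\dots\geq\lambda_{n+1}$. Put
\[
J=\diag(1,\dots,1,-1),\qquad Y=E_{n,n+1}+E_{n+1,n},\qquad
e_\pm=e_n\pm e_{n+1}.
\]
Then $Ye_\pm=\pm e_\pm$ and $Je_\pm=e_\mp$. Let $(\ ,\ )$ be a
$U(n+1)$-invariant inner product on $U$. The form $(Ju,v)$ is invariant
under $\su(n,1)$. By Schur's lemma, every invariant Hermitian form is a real
multiple of it. Since $JYJ=-Y$, the involution $J$ preserves $U_0$. Hence
$U$ can be made positive if and only if
\begin{equation}\label{eq:J}
\text{$J$ acts on $U_0$ as a scalar.}
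\end{equation}

Restrict $U$ to the subgroup $GL(2,\C)$ acting on $\C e_n\oplus\C e_{n+1}$.
By iterating the interlacing rule, the highest weight $\nu_1\geq\nu_2$ occurs
if and only if
\begin{equation}\label{eq:GL}
\lambda_1\geq\nu_1\geq\lambda_n,\qquad\lambda_2\geq\nu_2\geq\lambda_{n+1}.
\end{equation}
This constituent is $S^{\nu_1-\nu_2}(\C^2)\otimes\det^{\nu_2}$. If
$\nu_1-\nu_2=2j$ is even, it contains the vector $(e_+e_-)^j$ of $U_0$, and
$J$ acts on this vector by $(-1)^{\nu_2}$.

Assume \eqref{eq:J}. If $\lambda_2>\lambda_n$, then both
$(\lambda_n,\lambda_n)$ and $(\lambda_n+1,\lambda_n+1)$ satisfy
\eqref{eq:GL}. They give opposite signs, a contradiction. So, after twisting
by a power of the determinant,
\[
\lambda=(\lambda_1,0,\dots,0,\lambda_{n+1}).
\]
If $\lambda_1>0>\lambda_{n+1}$, then $(0,0)$ and $(1,-1)$ satisfy
\eqref{eq:GL}, and again give opposite signs. Thus $U$ is $S^k$ or its dual.

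Conversely, the kernel of $Y$ on $S^k$ is spanned by the products of
$(e_+e_-)^j$ with monomials in $e_1,\dots,e_{n-1}$. These are fixed by $J$,
so $S^k$ and its conjugate are positive. To find the signature, count
monomials in $e_1,\dots,e_{n+1}$ according to the parity of the exponent of
$e_{n+1}$. As $b_i=\dim S^i(\C^n)$, the result is $(a_k,a_{k-1})$. \qed

\subsection{The case $\so(n,1)$}\label{subsec:so}

As a module of $\so(n,1)\subset\su(n,1)$, we have
$S^k\simeq\cH^k\oplus S^{k-2}$. By Lemmas~\ref{la:basic}
and~\ref{la:cliff}(1), $\cH^k$ is positive. By \eqref{eq:sig}, its signature
is
\[
(a_k,a_{k-1})-(a_{k-2},a_{k-3})=(b_k,b_{k-1}).
\]

Conversely, let $U$ be irreducible and positive with $U_0\neq0$. Let
$\lambda=(\lambda_1,\lambda_2,\dots)$ be its highest weight in the usual
coordinates for $\so(n+1,\C)$. For a suitable normalization, the eigenvalues
of $Y$ are the first coordinates of the weights. They lie in
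$\lambda_1+\Z$, so $\lambda$ has integer entries. If $n=2$, this already
gives $U\simeq\cH^{\lambda_1}$.

Let $n\geq3$. Under the subalgebra $\so(4,\C)$ with roots
$\pm\varepsilon_1\pm\varepsilon_2$, a highest weight vector generates a
module of highest weight $(\lambda_1,\lambda_2)$. Thus the restriction of $U$
to $\so(3,1)\simeq\sll(2,\C)$ contains, possibly after exchanging the two
exponents,
\[
U'=S^{\lambda_1+\lambda_2}(\C^2)\otimes\overline{S^{\lambda_1-\lambda_2}(\C^2)}.
\]
This is a representation of $SO_0(3,1)$, so it is positive by
Lemmas~\ref{la:basic} and~\ref{la:cliff}(1). In particular, it is isomorphic
to its conjugate dual. Passing to the conjugate dual exchanges the two
exponents. Hence $\lambda_2=0$ and $U\simeq\cH^{\lambda_1}$. \qed

\subsection{The case $\spp(n,1)$}\label{subsec:sp}

Let $U$ be irreducible and positive, with highest weight
$\lambda_1\geq\dots\geq\lambda_{n+1}\geq0$ for $\spp(n+1,\C)$.

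\medskip\noindent
{\bf Step 1}: $\lambda_1\leq1$.

The restriction of $U$ to $\spp(2,1)$ contains the module of highest weight
$(\lambda_1,\lambda_2,\lambda_3)$, generated by an extreme weight vector. By
the symplectic branching rule, the further restriction to $\spp(1,1)$
contains every highest weight $\nu_1\geq\nu_2\geq0$ with
\[
\lambda_1\geq\nu_1\geq\lambda_3,\qquad\lambda_2\geq\nu_2.
\]
If $\lambda_1\geq2$, we may take $(\nu_1,\nu_2)=(t,t-2)$ with
$t=\max(\lambda_3,2)$. Under the isomorphism $\spp(1,1)\simeq\so(4,1)$, this
constituent has highest weight
\[
\Bigl(\frac{\nu_1+\nu_2}2,\frac{\nu_1-\nu_2}2\Bigr)=(t-1,1).
\]
It is a representation of $SO_0(4,1)$, hence positive by
Lemmas~\ref{la:basic} and~\ref{la:cliff}(1). This contradicts
Section~\ref{subsec:so}.

\medskip\noindent
{\bf Step 2}: the remaining weights.

By Step 1, $\lambda=(1^j,0^{n+1-j})$, where exponents denote repetitions. The
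complexification of $\su(n,1)\subset\spp(n,1)$ is the subalgebra with roots
$\varepsilon_i-\varepsilon_{i'}$. Let $\lambda'$ be a signed permutation of
$\lambda$ with non-increasing entries. For $i<i'$, the vector
$\lambda'+\varepsilon_i-\varepsilon_{i'}$ is longer than $\lambda$, so it is
not a weight of $U$. Therefore $\lambda'$ is the highest weight of an
$\su(n,1)$-constituent of $U$. This constituent is positive, so by
Section~\ref{subsec:su} at least $n$ entries of $\lambda'$ are equal.

If $2\leq j\leq n$, this fails for $\lambda'=(1^{j-1},0^{n+1-j},-1)$. If
$j=n+1\geq4$, it fails for $\lambda'=(1^{n-1},-1,-1)$. Hence $j\leq1$ or
$(n,j)=(2,3)$. That is, $U$ is trivial, $\C^{2n+2}$ or $\Lambda^3_0$.

\medskip\noindent
{\bf Step 3}: positivity.

On $\bbH^{n,1}$ the kernel of $Y$ is $\bbH^{n-1,0}$, so $\C^{2n+2}$ is
positive of signature $(2n,2)$.

Let $n=2$ and let $\omega\in\Lambda^2\C^6$ be the invariant bivector. The
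element $J=\diag(1,1,-1)$ of the compact group $Sp(3)$ fixes $\omega$. As in
Section~\ref{subsec:su}, it defines an invariant form $(Ju,v)$ on every
module. The signature is $(4,2)$ on $\C^6$, and hence $(8,12)$ on
\[
\Lambda^3\C^6=\Lambda^3_0\oplus(\omega\wedge\C^6).
\]
So it is $(4,10)$ on $\Lambda^3_0$, and the opposite form has signature
$(10,4)$.

The eigenvalues of $Y$ on $\C^6$ are $1,0,-1$, each with multiplicity two.
Its kernel thus has dimension $8$ on $\Lambda^3\C^6$, and dimension $8-2=6$ on
$\Lambda^3_0$. Since $6=10-4$, it follows from \eqref{eq:split} that the
form of signature $(10,4)$ is positive definite on this kernel. \qed

\subsection{The case $\ff_{4(-20)}$}

The algebra $\ff_{4(-20)}$ has the symmetric subalgebra
$\spp(2,1)\oplus\spp(1)$ \cite{B}, which is of full rank. Choose a Cartan
subalgebra of its complexification. Then the short root
$\varepsilon_1+\varepsilon_2$ of $\spp(3,\C)$ is a short root of $F_4$.

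The weight lattice of $F_4$ equals its root lattice, and the dominant short
root is the smallest non-zero dominant weight. So every short root is a
weight of every non-trivial module $U$. In particular,
$\varepsilon_1+\varepsilon_2$ is a weight of $U$ restricted to $\spp(2,1)$.

If $U$ were positive, then all irreducible constituents of this restriction
would be positive, by Lemmas~\ref{la:basic} and~\ref{la:cliff}(1). By
Section~\ref{subsec:sp}, their weights would be among
\[
0,\qquad\pm\varepsilon_i,\qquad\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3.
\]
This is a contradiction, and Theorem~\ref{thm:list} is proved. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:pfmain}

We first pass from $\C$ to $\F$. For a module $V$ over $\F$, let $V_\C$ be
$V\otimes_\R\C$ if $\F=\R$, and $V$ regarded as a complex module otherwise.
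If $V$ is irreducible, then $V_\C$ is $U$ or $U\oplus\overline U$ for an
irreducible complex module $U$. This $U$ determines $V$, and
\[
\dim_\F V=c\dim_\C U,\qquad\dim_\F V_0=c\dim_\C U_0,
\]
where $c$ is given by
\[
\begin{array}{c|ccc}
\text{type of $U$}&\F=\R&\F=\C&\F=\bbH\\ \hline
\text{real}&1&1&1\\
\text{complex}&2&1&1\\
\text{quaternionic}&2&1&1/2
\end{array}
\]

\begin{la}\label{la:F}
Suppose that $V$ is irreducible and $V_0\neq0$. Then $V$ can be made
positive if and only if $U$ is trivial or occurs in
Table~\ref{subsec:list}. Its signature is then $c$ times that of $U$.
\end{la}

\begin{proof}
Necessity follows from Lemma~\ref{la:basic} and Theorem~\ref{thm:list}, and
the signature is given by \eqref{eq:sig}.

Conversely, if $U$ is trivial or $\cH^k$, then its form is defined over
$\R$, and we extend scalars to $\F$. In the other cases $V$ is obtained from
$U$ by restriction or extension of scalars, unless $U$ is quaternionic and
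$\F=\bbH$. In that case let $j$ be the quaternionic structure. By Schur's
lemma, $\overline{\langle ju,jv\rangle}=t\langle u,v\rangle$ for some real
$t$. We have $t^2=1$ because $j^2=-1$, and $t>0$ because $j$ preserves $U_0$.
So $t=1$, and the form is the complex part of an invariant quaternionic
Hermitian form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L$ acts properly. By Lemma~\ref{la:crit}, $\fl$ is simple of
real rank one and $\F^{p,N}$ is a positive module. It is non-trivial since
$N\geq1$. Decompose it as in Lemma~\ref{la:basic}(3). Each trivial summand
contributes $(1,0)$ to the signature. Lemmas~\ref{la:cliff} and~\ref{la:F}
describe the other summands as follows.

\smallskip\noindent
{\bf 1) $\fl=\so(n,1)$.} Then $L$ is $SO_0(n,1)$ or $Spin_0(n,1)$. The
summands $U^i$ contribute vectors $(b_k,b_{k-1})$. The summand $V'$
contributes a multiple of $(\delta_\F(n),\delta_\F(n))$, and it vanishes if
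$L=SO_0(n,1)$.

\smallskip\noindent
{\bf 2) $\fl=\su(n,1)$.} Then $L=SU(n,1)/\mu_m$ and $V'=0$. The summands
contribute vectors $u_\F(a_k,a_{k-1})$. A scalar $\zeta$ acts on $S^k$ by
$\zeta^k$, so such a summand integrates to $L$ exactly when $m\mid k$.

\smallskip\noindent
{\bf 3) $\fl=\spp(n,1)$.} Again $V'=0$. The summands contribute $v_\F(n,1)$,
and for $n=2$ also $v_\F(5,2)$. The latter is redundant, because
$(5,2)=2\,(2,1)+(1,0)$. The central element $-1$ acts non-trivially on these
summands, so $L=Sp(n,1)$.

\smallskip\noindent
{\bf 4) $\fl=\ff_{4(-20)}$.} There is no non-trivial summand, so this case
does not occur.

\smallskip
Conversely, the same two lemmas realize each generator in
Table~\ref{subsec:main} as the signature of a positive module that integrates
to $L$. An orthogonal sum of positive modules is positive, and it defines a
proper action by Lemma~\ref{la:crit}.
\end{proof}

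\begin{rem}
The proof lists every representation that defines a proper action. Besides
the infinite series, there is exactly one sporadic building block, the
homomorphism $Sp(2,1)\to Sp(5,2)$ given by $\Lambda^3_0$.
\end{rem}

\subsection{Lattices}

We use superrigidity in the following form.

\begin{fact}[{\cite{Ma,C}; see \cite[Chapter 16]{WM}}]\label{fact:sr}
Let $L$ be a connected, algebraically simply connected, linear semisimple
Lie group without compact factors, whose Lie algebra is neither $\so(n,1)$
nor $\su(n,1)$. Let $\Gamma$ be an irreducible lattice of $L$ and
$\pi:\Gamma\to GL(d,\R)$ a homomorphism. Then there are a continuous
homomorphism $\varphi:L\to GL(d,\R)$ and a compact subgroup $C$ centralizing
$\varphi(L)$ such that $\pi(\gamma)\in\varphi(\gamma)C$ for all $\gamma$ in a
subgroup of finite index.
\end{fact}

The next theorem contains Theorem~\ref{thm:intro:lattice}.

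\begin{thm}\label{thm:lattice}
Let $L$ be a non-trivial connected linear semisimple Lie group without
compact factors, whose Lie algebra is neither $\so(n,1)$ nor $\su(n,1)$. For
an irreducible lattice $\Gamma$ of $L$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] A subgroup of finite index in $\Gamma$ acts properly
discontinuously on $\X^{p,q}_\F$.
\item[\rm (ii)] $\fl\simeq\spp(n,1)$ with $n\geq2$, and $v_\F\mid N$ and
$p\geq nN$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (ii). By Theorem~\ref{thm:main}, $Sp(n,1)$ acts properly. The preimage
of $\Gamma$ in $Sp(n,1)$ has a torsion free subgroup of finite index, by
Selberg's lemma. It maps isomorphically onto a subgroup of finite index in
$\Gamma$, which gives (i).

Assume (i), and let $\pi$ be the homomorphism into $G=U(p,N;\F)$. We pass to
a finite covering of $L$ and to a subgroup of finite index. Then
Fact~\ref{fact:sr}, applied to the real vector space $\F^{p,N}$, gives
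\[
\pi(\gamma)=\varphi(\gamma)c(\gamma)=c(\gamma)\varphi(\gamma),
\qquad c(\gamma)\in C,
\]
for all $\gamma\in\Gamma$.

We claim that $\varphi(L)\subset G$. The group $G$ is the stabilizer of
finitely many real tensors, namely the real part of the form and the scalar
multiplications by a basis of $\F$. These tensors are fixed by
$\pi(\Gamma)$, so they have bounded orbits under $\varphi(\Gamma)$. In any
finite dimensional representation of $L$, the vectors with bounded
$\Gamma$-orbit form a $\Gamma$-invariant subspace, on which $\Gamma$ preserves
an inner product. By Borel's density theorem, $L$ preserves both the subspace
and the inner product. As $L$ has no compact factors, it acts trivially there.
This proves the claim.

The elements $c(\gamma)$ now lie in the compact group $C\cap G$. Hence
$\Gamma$ also acts properly discontinuously through $\varphi$.

Suppose that $L$ did not act properly through $\varphi$. By
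Lemma~\ref{la:crit}, a subgroup $\exp(\R Y)$ with $0\neq Y\in\p$ would fix a
point $x$. Apply the Poincar\'e recurrence theorem to $\Gamma\backslash L$.
It gives a compact set $S\subset L$, an element $g\in S$, a sequence
$t_i\to\infty$, and elements $\gamma_i\in\Gamma$ with
$\gamma_ig\exp(t_iY)\in S$. The $\gamma_i$ leave every compact set, and
\[
\gamma_igx=\gamma_ig\exp(t_iY)x\in Sx.
\]
This contradicts proper discontinuity. So $L$ acts properly, and (ii) follows
from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}\label{subsec:size}

Put $\ell=r\log p/\log r$, where $r=p/N\geq2$. We shall use
\begin{equation}\label{eq:ratio}
\frac{b_j}{b_{j-1}}=\frac{n+j-1}{j},\qquad 2^{n/2-1}\leq\delta(n)\leq2^n.
\end{equation}
Note that $n(p,q)\geq2$, since $(p,N)=N(2,1)+(p-2N)(1,0)$.

\medskip\noindent
{\bf Step 1}: the upper bound.

Suppose that $Spin_0(n,1)$ acts properly, and write $(p,N)$ as a sum of
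generators. If $(\delta(n),\delta(n))$ occurs, then
\[
n\leq2\log_2(2N)\leq2\log_2p\leq2\ell.
\]
Otherwise some $(b_k,b_{k-1})$ with $b_k/b_{k-1}\leq r$ occurs. By
\eqref{eq:ratio}, $k\geq n/r$. Put $j=\lceil n/r\rceil-1$, so that
$j\leq k-1$. For $1\leq i\leq j$ we have $b_i/b_{i-1}\geq n/j>r$. Hence
$N\geq b_{k-1}\geq b_j\geq r^j$, and
\[
n\leq r(j+1)\leq r\Bigl(\frac{\log N}{\log r}+1\Bigr)=\ell.
\]

\medskip\noindent
{\bf Step 2}: the lower bound for $r<32$.

Put $n=\max(2,\lfloor\frac12\log_2N\rfloor)$. If $n>2$, write
$N=m\,\delta(n)+t$ with $0\leq t<\delta(n)$. The vector
$m(\delta(n),\delta(n))+t(n,1)$ has second coordinate $N$ and excess
\[
t(n-1)\leq4^n\leq N\leq p-N.
\]
So $n(p,q)\geq n$ in either case. On the other hand, $\log_2N<2n+2$, and
$r/\log_2r\leq32/5$ for $2\leq r\leq32$. Thus
$\ell\leq\frac{32}5(2n+7)\leq64n$.

\medskip\noindent
{\bf Step 3}: the lower bound for $r\geq32$.

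Put $k=\lfloor\log p/\log r\rfloor\geq1$ and $n=\lfloor rk/16\rfloor$. Then
$r^{k-1}\leq N$, $n\geq2k$ and $n\geq rk/32\geq\ell/64$. It remains to show
that $Spin_0(n,1)$ acts properly.

First, $b_{k-1}\leq N$. This is clear for $k=1$, and for $k\geq2$ we have
\[
b_{k-1}\leq\Bigl(\frac{e(n+k-2)}{k-1}\Bigr)^{k-1}
\leq\bigl(e(r/8+1)\bigr)^{k-1}\leq r^{k-1}.
\]
Next, $b_j\geq2b_{j-1}$ for $1\leq j\leq k$, because $n\geq k+1$. Therefore
$b_j\leq2^{j-k+1}N$ for $j<k$.

Divide $N$ successively by $b_{k-1},b_{k-2},\dots,b_0=1$. We obtain
\[
N=\sum_{j=1}^km_jb_{j-1},\qquad m_jb_{j-1}<b_j\quad(j<k),
\]
so that $m_jb_{j-1}\leq2^{j-k+1}N$ for all $j\leq k$. By \eqref{eq:ratio} and
the inequality $k/j\leq k-j+1$, the excess of $\sum_jm_j(b_j,b_{j-1})$ is
\[
\sum_{j=1}^km_jb_{j-1}\frac{n-1}{j}
\leq\frac{2nN}{k}\sum_{i\geq0}(i+1)2^{-i}
=\frac{8nN}{k}\leq\frac{rN}2\leq p-N.
\]
Adding copies of $(1,0)$, we reach $(p,N)$. By Theorem~\ref{thm:main},
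$n(p,q)\geq n$, and the proof is complete. \qed

\end{document}
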